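\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\CFT}{\mbox{CohFT}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\dL}{{\mathbb L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\unit}{{\mathbf 1}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Td}{\operatorname{Td}}
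\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rig}{\operatorname{rig}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
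\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Residues, matrix factorizations\\ and Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polishchuk and Vaintrob attached to a quasihomogeneous isolated singularity $\w$ and a finite
group $G$ of its diagonal symmetries a cohomological field theory with coefficients in the
representation ring of $G$. We give a short proof of their theorem. It rests on a closed formula for
the fundamental matrix factorization, which we obtain by restricting the diagonal Koszul
factorization of the function $\Res\w$ on a bundle of truncated Laurent series. Independence of
choices and the factorization, forgetting tails and metric axioms then follow from one elementary
lemma about complexes. We check that the resulting maps are those of Polishchuk and Vaintrob,
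multiplied in genus $g$ by a factor $|G|^g$ without which the loop axiom fails.
\end{abstract}

\tableofcontents

\section*{Introduction}

A cohomological field theory (\CFT) in the sense of Kontsevich and Manin \cite{KM} is a system of
multilinear maps from a state space to the cohomology of the moduli spaces $\ov{\MM}_{g,r}$ that
behaves under gluing of curves like the Gromov-Witten classes. Extending Witten's theory of higher
spin curves \cite{W}, Fan, Jarvis and Ruan \cite{FJR} constructed by analytic methods a \CFT\ for
each quasihomogeneous isolated singularity $\w$ with a suitable finite symmetry group $G$.
Polishchuk and Vaintrob \cite{PV} found an algebraic counterpart, which has coefficients in the
representation ring $R$ of $G$. Its state space is the Hochschild homology of categories of
equivariant matrix factorizations. Its maps are induced by functors whose kernels, the
{\it fundamental matrix factorizations}, live over moduli spaces of spin curves. The main theorem
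\cite[Thm.\ 5.1.2]{PV} says that these maps satisfy the axioms of a \CFT.

The difficulty lies in the kernel. A family of spin curves $\pi:C\to S$ carries a sheaf $V$ with a
polynomial map $\w:V\to\om^{\log}$. One needs a complex of vector bundles $\b:K^0\to K^1$
representing $R\pi_*V$ and a polynomial map $\a:K^0\to (K^1)^\vee$, such that $\lan\a,\b\ran$ is
the sum of the values of $\w$ at the marked points. In \cite{PV} the map $\a$ is first constructed
in the derived category, using fibered powers of $C$, and is then lifted to a chain map by a
vanishing theorem. Since $\a$ is only known to exist, the proofs of independence of choices and of
the gluing formula have to retrace this construction.

The closest later work is Polishchuk's note \cite{P}. It removes the coordinates from the
construction by means of dg-schemes and sheaves on pairs, but keeps the lifting step, and it refers
to \cite{PV} for the \CFT. The lifting step is also present in the extension \cite{CFGKS} to gauged
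linear sigma models. Favero and Kim \cite{FK} replace it by Godement and Thom-Sullivan resolutions
of infinite rank, and use a localized Chern character. Kiem and Li \cite{KL} give a topological
construction based on intersection homology and the decomposition theorem. The theories of \cite{FK}
and \cite{KL} have coefficients in $\C$.

In this paper we write $\a$ down. For suitable divisors $D$ and $F$ on $C$ consider the bundles of
sections with poles, of truncated Taylor series and of truncated Laurent series:
$$A=\pi_*V(D),\qquad A'=\pi_*(V/V(-F)),\qquad B=\pi_*(V(D)/V(-F)).$$
The polynomial function $f=\Res\w$ on $B$ vanishes on $A$ by the residue theorem. On $A'$ it is the
sum of the values of $\w$ at the marked points. So we can take $K^0=A\oplus A'$, $K^1=B$ and
$$\b(s,t)=t-s,\qquad \a(s,t)=\int_0^1 df\bigl(s+\tau(t-s)\bigr)\,d\tau .$$
Residues do not change when we enlarge the divisors, normalize a node or contract a rational
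component. Thus, each of these operations gives a quasi-isomorphism that preserves $\a$ exactly,
and the axioms follow from Proposition \ref{inv-prop}, whose proof takes a few lines. We need no
lifting from the derived category, no singularity categories and no theory of push-forwards of
matrix factorizations. The outside input consists of formal properties of Hochschild homology,
duality on nodal curves, and standard facts on Deligne-Mumford stacks, twisted curves and roots of
line bundles. No result of \cite{PV} is used.

We prove the theorem for all $(\w,G)$, with coefficients in $R$ and with all sectors included
(Theorem \ref{main-thm}), together with its reduced version \cite[Thm.\ 5.1.3]{PV}. One constant has
to be corrected. The maps defined in \cite[Sec.\ 5.1]{PV} must be multiplied by $|G|^g$, as in
\cite[Sec.\ 4.2]{FJR}; otherwise the loop axiom fails already for $\w=x^2$ (see Remark
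\ref{norm-rem}). We do not revisit the other results of \cite{PV}, such as the description of the state
space by Milnor rings and the comparison with \cite{FJR} for simple singularities.

Several ideas are borrowed. The overall plan, the averaged diagonal, the rule for gluing spin
structures and the use of Serre duality to find the support come from \cite{PV}. Viewing a Koszul
factorization as a dg-algebra with an element of degree $-1$ is the point of view of \cite{P}. The
complex $A\oplus A'\to B$ is a truncation of the classical complex of r\'epartitions (see
\cite[Ch.\ II]{Serre}), and the integral defining $\a$ can be regarded as the Thom-Sullivan
construction of \cite{FK} for a covering with two members. The proof of Lemma \ref{gen-lem} adapts a
known argument (see \cite{Dyck}, \cite{KMV}). Curves with stabilizers of a fixed order are taken from
Chiodo \cite{Ch1} and Chiodo-Ruan \cite{CR}.

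Section \ref{mf-sec} contains the algebra of matrix factorizations, and Section \ref{spin-sec}
recalls the moduli of spin curves. The residue construction is given in Section \ref{res-sec}. In
Section \ref{cft-sec} we state and prove the main theorem. In the Appendix, which is not needed for the
axioms, we identify our maps with those of \cite{PV}.

\bigskip

\noindent
{\it Notation and conventions}.
The ground field is $\C$. We fix a polynomial $\w(x_1,\ldots,x_n)$ with an isolated critical point at
the origin, quasihomogeneous of degree $d$ for coprime positive weights $d_j$. We denote by $m$ its
degree in the ordinary sense. The numbers $q_j=d_j/d$ satisfy $0<q_j<1$, since every variable occurs in
$\w$ and there are no linear terms. Set
$$\zeta=(\exp(\pi iq_1),\ldots,\exp(\pi iq_n)),\qquad J=\zeta^2.$$
We fix a finite group $G$ of diagonal symmetries of $\w$ containing $J$, and put
$R=\C[\widehat{G}]$. Let $\Ga\subset\G_m^n$ be generated by $G$ and
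$\G_m=\{(\la^{d_1},\ldots,\la^{d_n})\}$. It rescales $\w$ by a character $\chi$ with kernel $G$,
and $\chi(\zeta)=-1$. For $\ga\in G$ let $\w_\ga$ be the restriction of $\w$ to the fixed subspace
$\A^\ga\subset\A^n$. At a point of $\A^\ga$ the covector $d\w$ is $\ga$-invariant, so the origin is
the only critical point of $\w_\ga$. For $\ov{\ga}=(\ga_1,\ldots,\ga_r)$ we write
$\A^{\ov{\ga}}=\prod\A^{\ga_i}$ and $\w_{\ov{\ga}}=\bigoplus\w_{\ga_i}$.

A {\it test scheme} is a smooth projective scheme over $\C$. By Chow's lemma and resolution of
singularities, every proper Deligne-Mumford stack is the image of a test scheme under a generically
finite map. Cohomology has complex coefficients. References to \cite{PV} and \cite{Ch1} are to the
arXiv versions.

\section{Matrix factorizations and Koszul data}\label{mf-sec}

In this section we introduce the functors that will be used later, prove the invariance property on
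which everything depends, and construct the metric.

\subsection{Categories of matrix factorizations and Hochschild homology}\label{cat-sec}

We use the following standard properties of the Hochschild homology of dg-categories.

\medskip

\noindent
(H1) It is functorial for dg-functors, including those with values in perfect modules.
Quasi-isomorphic functors induce the same map, a direct sum of functors induces the sum of the maps,
and the shift $[2]$ induces the identity. A fully faithful functor whose image generates the target
under shifts, cones and direct summands induces an isomorphism (see \cite{Ke1}, \cite{Ke2}). The
class of $\id_E$ is denoted by $\ch(E)$.

\noindent
(H2) There is a natural K\"unneth isomorphism
$HH_*({\mathcal A})\ot HH_*({\mathcal B})\simeq HH_*({\mathcal A}\ot{\mathcal B})$, which is
associative and graded symmetric (see \cite[Sec.\ 2.4]{Shk}).

\noindent
(H3) For a test scheme $S$ the Hochschild-Kostant-Rosenberg map and the Hodge decomposition identify
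the Hochschild homology of the category of perfect complexes with $H^*(S)$. This identification
preserves parity, commutes with pull-backs, and takes the product induced by $\ot_{\OO_S}$ to the
cup product (see \cite{Ke3}, \cite{Wei}).

\medskip

We encode equivariance by a grading. Let $\dL$ be obtained from the character group $X(\Ga)$ by
adjoining an element $\eps$ such that $2\eps$ is the weight of $\w$. For the sign rule, elements of
$X(\Ga)$ are even and $\eps$ is odd. Let $U$ be a representation of $\Ga$ and $W$ a polynomial of
weight $2\eps$ on $U$. A {\it matrix factorization} of $W$ is an $\dL$-graded free $\C[U]$-module
$E$ of finite rank with an endomorphism $\de_E$ of degree $\eps$ such that $\de_E^2=W$. Morphisms of
cohomological degree $k$ are module maps of degree $k\eps$. This gives the usual dg-category
$\MF(U,W)$ of $\Ga$-equivariant matrix factorizations. For $g\in G$ the action of $g$ gives an
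isomorphism of functors $g^*\simeq\id$. Put
$$\MF_\ga=\MF(\A^\ga,\w_\ga),\qquad \HH_\ga=HH_*(\MF_\ga).$$
Twisting by $2\eps$ is the shift by $2$. Hence, twisting by characters makes $\HH_\ga$ an
$R$-module. Note that $\HH_{\ga^{-1}}=\HH_\ga$.

For a test scheme $S$ consider $\dL$-graded flat quasicoherent sheaves on $S$ with a differential of
degree $\eps$ whose total cohomology is coherent. Let $\DD(S)$ be the dg-quotient of this category
by the acyclic objects. Since $S$ is smooth, pull-backs and tensor products of such complexes need
not be derived. Choosing even representatives for $\dL/\Z\eps=\widehat{G}$, we identify $\DD(S)$ with
the product of $\widehat{G}$ copies of the category of perfect complexes. Thus,
\begin{equation}\label{HKR-eq}
HH_*(\DD(S))=H^*(S)\ot R.
\end{equation}
By (H1) and (H3), this identification does not depend on the representatives, and it is compatible
with twists, pull-backs and products. In particular, $\HH_J=R$, because $\A^J=0$.

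\subsection{Functors defined by Koszul data}\label{koszul-sec}

If $b$ is a section of a vector bundle $N$ and $a$ is a section of $N^\vee$, then $\{a,b\}$ denotes
the Koszul factorization $(\bigwedge^\bullet N^\vee,\ \iota(b)+a\wedge)$ of $\lan a,b\ran$. The degree
of an element of $N^\vee$ is its $\Ga$-weight minus $\eps$. For a polynomial function $f$ on a vector
space or a vector bundle we set
\begin{equation}\label{nabla-eq}
\nabla f(s,t)=\int_0^1 df\bigl(s+\tau(t-s)\bigr)\,d\tau,\quad\text{so that}\quad
\lan\nabla f(s,t),t-s\ran=f(t)-f(s).
\end{equation}
Here $df$ is taken along the fibers. The operation $\nabla$ commutes with pull-backs by linear maps.

\begin{defi}
A {\it Koszul datum} $K$ for $(U,W)$ over a test scheme $S$ consists of $\Ga$-equivariant maps of
vector bundles
$$\b:K^0\to K^1,\qquad Z:K^0\to U\ot\OO_S$$
(the action on $S$ is trivial) and a section $\a$ of $\Sym(K^{0})^\vee\ot (K^{1})^\vee$ of
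$\Ga$-weight $2\eps$, such that $\lan\a,\b\ran=W\circ Z$. An {\it equivalence} $K\to K'$ is an
equivariant quasi-isomorphism of the two-term complexes under which $Z'$ and $\a'$ pull back to $Z$
and $\a$.
\end{defi}

Let $p$ be the projection from the total space of $K^0$ to $S$. For $E\in\MF(U,W)$ we set
\begin{equation}\label{Phi-eq}
\Phi_K(E)=p_*\bigl(Z^*E\ot\{-\a,\b\}\bigr)=
E\ot_{\C[U]}\Bigl(\Sym(K^{0})^\vee\ot{\bigwedge}^\bullet(K^{1})^\vee\Bigr).
\end{equation}
The differential $\de_E+\iota(\b)-\a\wedge$ has square zero, so this is an ordinary complex of sheaves.

\begin{lem}\label{finite-lem}
If $\a$ and $\b$ have no common zeros outside the zero section of $K^0$, then $\Phi_K$ is a
dg-functor $\MF(U,W)\to\DD(S)$.
\end{lem}

\Pf . Let $\xi$ and $u$ be local sections of $(K^1)^\vee$ and $K^1$. The anticommutators of the
differential with $\xi\wedge$ and $\iota(u)$ are $\lan\xi,\b\ran$ and $-\lan\a,u\ran$. Hence, the
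cohomology of $Z^*E\ot\{-\a,\b\}$ is a coherent sheaf supported on the zero section, and its direct
image under the affine map $p$ is coherent.
\ed

\begin{lem}\label{pert-lem}
Consider complexes of sheaves with an additional finite $\Z$-grading, such that the differential
$\de$ is the sum of a term $\de_1$ of degree $1$ and of terms of degrees $\le 0$. If a chain map
preserves this grading and is a quasi-isomorphism for $\de_1$, then it is a quasi-isomorphism for $\de$.
\end{lem}

\Pf . Passing to the cone and to stalks, we have to show that a complex which is exact for $\de_1$
is exact for $\de$. The top component of a $\de$-cycle $x$ is killed by $\de_1$, so it equals $\de_1y$
for a homogeneous $y$. The cycle $x-\de y$ has smaller top degree, and we conclude by induction.
\ed

\begin{prop}\label{inv-prop}
An equivalence $K\to K'$ induces a quasi-isomorphism of dg-functors $\Phi_{K'}\to\Phi_K$.
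\end{prop}

\Pf . Pull-back gives a natural chain map $\Phi_{K'}(E)\to\Phi_K(E)$. Place $\bigwedge^k$ in degree
$-k$. Then $\de_1=\iota(\b)$, and for this differential $\Phi_K(E)$ is a sum of $\rk E$ copies of the
symmetric algebra of the complex dual to $[K^0\to K^1]$. Locally on $S$ the map $K\to K'$ is a
homotopy equivalence, so in characteristic zero it induces a quasi-isomorphism of symmetric algebras.
Now apply Lemma \ref{pert-lem}.
\ed

\subsection{The diagonal matrix factorization and the canonical pairing}\label{diag-sec}

Let $E,E'\in\MF_\ga$. Then $\zeta^*E$ factorizes $-\w_\ga$, so $\zeta^*E\ot_{\C[\A^\ga]}E'$ is a
complex. Differentiating $\de_{E'}^2=\w_\ga$, we see that the partial derivatives of $\w_\ga$ act on
$E'$ by null-homotopic maps. Therefore, this complex has finite-dimensional cohomology. The resulting
functor $\MF_\ga\ot\MF_\ga\to\DD(pt)$ induces an even $R$-bilinear pairing
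\begin{equation}\label{pairing-eq}
(\cdot,\cdot):\HH_\ga\ot\HH_{\ga^{-1}}\to R .
\end{equation}

To find its Casimir element, let $\MF_\ga^{(2)}$ be the dg-category of matrix factorizations of
$W=\w_\ga(x)+\w_\ga(y)$ graded by $(\dL\oplus\dL)/\Z(\eps,-\eps)$. Equivalently, they are equivariant
for $\Ga\times_{\G_m}\Ga$, which is the product of the diagonal $\Ga$ and $1\times G$. There is a
forgetful functor to $\MF(\A^\ga\times\A^\ga,W)$.

A graded factorization $N$, not necessarily free or finitely generated, defines a dg-module
$h(N)=\Hom(?,N)$ over the category of matrix factorizations. If $b$ is a regular sequence and $E$ is
free, then Lemma \ref{pert-lem}, with $\de_1=\iota(b)$, shows that the projection
\begin{equation}\label{regular-eq}
h(E\ot\{a,b\})\to h(E/(b)E)
\end{equation}
is a quasi-isomorphism.

\begin{lem}\label{gen-lem}
The external product $\MF_\ga\ot\MF_\ga\to\MF_\ga^{(2)}$ is fully faithful, and its image generates
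the target. Hence, $HH_*(\MF_\ga^{(2)})=\HH_\ga\ot_\C\HH_\ga$.
\end{lem}

\Pf . By the choice of the grading group, the functor is bijective on complexes of morphisms. Let
$z=(z_i)$ be the list of all the variables $x,y$, and let $M\in\MF_\ga^{(2)}$. For large $k$ the
powers $z_i^k$ lie in the Jacobian ideal of $W$, so they act on $M$ by null-homotopic maps. Hence, up to
homotopy $M$ is a direct summand of the iterated cone $M\ot\{0,(z_i^k)\}$. By \eqref{regular-eq}, $h(M)$
is then a summand of $h(M/(z_i^k)M)$ in the derived category of dg-modules.

The space $M/(z_i^k)M$ is finite-dimensional, and both $\de_M$ and the $z_i$ raise the
quasihomogeneous degree. So it has a filtration whose quotients are twists of $\C$. By
\eqref{regular-eq} again, $h(\C)$ is represented by $\{\nabla W(0,z),z\}$. All twists of this
factorization are external products.
\ed

Consider the following factorization of $W$:
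\begin{equation}\label{Delta-eq}
\De=\{\nabla\w_\ga(\zeta y,x),\ x-\zeta y\}\in\MF(\A^\ga\times\A^\ga,W).
\end{equation}
The sum $\De_G=\bigoplus_{g\in G}(1\times g)^*\De$ is an object of $\MF^{(2)}_\ga$. We set
$$T_\ga=|G|^{-1}\ch(\De_G)\in\HH_\ga\ot\HH_{\ga^{-1}}.$$

\begin{prop}\label{Casimir-prop}
The $R$-module $\HH_\ga$ is finitely generated and projective, the pairing \eqref{pairing-eq} is
perfect, and the image of $T_\ga$ in $\HH_\ga\ot_R\HH_{\ga^{-1}}$ is its Casimir element.
\end{prop}

\Pf . Consider the functor $(E,M)\mapsto h(\zeta^*E\ot_{\C[x]}M)$ from $\MF_\ga\ot\MF_\ga^{(2)}$ to
dg-modules over $\MF_\ga$. For $M=E'\boxtimes E''$ its value is $h((\zeta^*E\ot E')\ot_\C E'')$. By
Lemma \ref{gen-lem}, all its values are therefore perfect, and it induces the map
$v\ot v'\ot v''\mapsto(v,v')v''$ on Hochschild homology. For $M=(1\times g)^*\De$ the map
\eqref{regular-eq} identifies its value with $h((Jg)^*E)\simeq h(E)$, naturally in $E$. Writing
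$T_\ga=\sum T'\ot T''$, we get
$$\sum (v,T')\,T''=v\quad\text{for all } v\in\HH_\ga.$$
Thus, $\HH_\ga$ is finitely generated and the map $\HH_\ga\to\Hom_R(\HH_\ga,R)$ is injective. As $R$ is
a product of copies of $\C$, all the assertions follow.
\ed

\section{$\Ga$-spin curves}\label{spin-sec}

\subsection{Moduli of $\Ga$-spin curves}\label{moduli-sec}

Let $\ell$ be the exponent of $G$. It is divisible by $d$, the order of $J$. By an {\it $\ell$-curve}
over $S$ we mean a balanced twisted curve $\CC\to S$ (see \cite{AV}) with stable coarse curve
$(C,p_1,\ldots,p_r)$, whose stabilizers at all nodes and all markings $\fp_i$ have order $\ell$,
together with a section of each gerbe $\fp_i\to S$. We write $\rho:\CC\to C$ and $\pi:C\to S$ for
the projections, and set $\om=\om_{C/S}$ and $\om^{\log}=\om(\sum p_i)$. The moduli stack
$\MM^\ell_{g,r}$ of $\ell$-curves is a smooth proper Deligne-Mumford stack with the same coarse space
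as $\ov{\MM}_{g,r}$ (see \cite{Ol}, \cite[Sec.\ 4]{Ch1}; the sections only add a $\mu_\ell^r$-gerbe).
We identify the cohomology of these two stacks.

\begin{defi}
A {\it spin structure} on $\CC$ is a principal $\Ga$-bundle $P$ with an isomorphism of the line
bundle $\chi_*P$ with $\rho^*\om^{\log}$. Its {\it type} is $\ov{\ga}\in G^r$ if the generator of the
stabilizer of $\fp_i$ that acts on the tangent line by $\exp(2\pi i/\ell)$ acts on $P$ by $\ga_i$.
A {\it rigidification} at $\fp_i$ is a trivialization of $P$ along the section of $\fp_i$ that induces
the trivialization of $\om^{\log}|_{p_i}$ given by the residue.
\end{defi}

Let $\cS_g(\ov{\ga})$ be the stack of $\ell$-curves of genus $g$ with a spin structure of type
$\ov{\ga}$, rigidified at all markings. Let $\st:\cS_g(\ov{\ga})\to\MM^\ell_{g,r}$ be the projection.
Its base change to the base of an $\ell$-curve $\CC$ is denoted by $\Spin(\CC,\ov{\ga})$.

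\begin{prop}\label{moduli-prop}
The stack $\cS_g(\ov{\ga})$ is empty unless $\ga_1\cdots\ga_r=J^{2g-2+r}$. If this condition holds, then
$\st$ is proper and \'etale of degree $|G|^{2g-1+r}$. It is representable for $r>0$.
\end{prop}

\Pf . We use Chiodo's theorem (\cite[Rem.\ 4.2.7]{Ch1}, see also \cite[Sec.\ 2.2]{Ch2}). It concerns
curves with stabilizers of order $\ell$ at the nodes only, and says that if $k$ divides both $\ell$ and
the degree of $(\om^{\log})^a(-\sum b_ip_i)$, then the stack of $k$th roots of this bundle is proper
and \'etale of degree $k^{2g-1}$ over the moduli of such curves.

Write $\widehat{G}=\bigoplus_\nu\Z/k_\nu$ and lift the generators to characters $\xi_\nu$ of $\Ga$.
Then $X(\Ga)$ is presented by the generators $\chi,\xi_\nu$ and relations
$\xi_\nu^{k_\nu}=\chi^{a_\nu}$. So a spin structure is a collection of $k_\nu$th roots of the bundles
$\rho^*(\om^{\log})^{a_\nu}$. Write $\xi_\nu(\ga_i)=\exp(2\pi ib_{\nu i}/k_\nu)$. The roots of the
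required type correspond to the roots of $(\om^{\log})^{a_\nu}(-\sum_i b_{\nu i}p_i)$ on the curve
without stabilizers at the markings. Since $\xi_\nu(J)=\exp(2\pi ia_\nu/k_\nu)$, the divisibility of
the degrees is the stated condition on $\ov{\ga}$. Finally, the rigidifications at each marking form a
$G$-torsor, on which the automorphism group $G$ of the spin structure acts freely.
\ed

Thus, we have a trace map $\st_*:H^*(\cS_g(\ov{\ga}))\to H^*(\ov{\MM}_{g,r})$ that commutes with base
change. The next lemma allows us to work over test schemes.

\begin{lem}\label{descent-lem}
Let $\XX$ be a smooth proper Deligne-Mumford stack with projective coarse space. Suppose that to each
map from a test scheme $S$ to $\XX$, up to isomorphism, we assign a class $c_S\in H^*(S)$, compatibly
with pull-backs. Then there is a unique class in $H^*(\XX)$ that pulls back to all the $c_S$.
\end{lem}

\Pf . We can assume that $\XX$ is connected. By \cite[Thm.\ 4.4]{Kr} and \cite[Thm.\ 1]{KV}, there is a
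finite flat surjection $p:X\to\XX$ from a test scheme. The only candidate is
$c=(\deg p)^{-1}p_*c_X$. Given $S\to\XX$, let $p_a:Y_a\to S$ be resolutions of the irreducible
components of $X\times_\XX S$, and let $n_a$ be the multiplicities of these components. The classes
$c_X$ and $c_S$ have the same pull-back to $Y_a$. So, by base change for the trace, the pull-back of
$p_*c_X$ to $S$ is $\sum n_a\,p_{a*}p_a^*c_S=(\deg p)\,c_S$.
\ed

\subsection{The sheaf associated with a spin structure}\label{sheaf-sec}

Let $\xi$ be a rigidified spin structure of type $\ov{\ga}$ on an $\ell$-curve over a test scheme $S$.
The embedding $\Ga\subset\G_m^n$ gives line bundles $\LL_1,\ldots,\LL_n$ on $\CC$. Set
$$L_j=\rho_*\LL_j,\qquad V=L_1\oplus\ldots\oplus L_n.$$
The sheaf $V$ carries an action of $\Ga$. It is flat over $S$ with torsion-free fibers, and its
formation commutes with base change. Since $x_j^\ell=\chi^{\ell q_j}$ on $\Ga$, we have
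\begin{equation}\label{power-eq}
\LL_j^{\ell}\simeq\rho^*(\om^{\log})^{\ell q_j}.
\end{equation}
Write the $j$th component of $\ga_i$ as $\exp(2\pi i\theta_{ij})$ with $0\le\theta_{ij}<1$. Then on a
smooth fiber
\begin{equation}\label{deg-eq}
\deg L_j=(2g-2+r)q_j-\theta_{1j}-\ldots-\theta_{rj}.
\end{equation}

The value of a section at $\fp_i$ is invariant under the stabilizer. So the rigidifications give
surjections $\ev_i:p_i^*V\to\A^{\ga_i}\ot\OO_S$. Each monomial $x_{j_1}\cdots x_{j_k}$ of $\w$
restricts to $\chi$ on $\Ga$, and hence defines a map $L_{j_1}\ot\ldots\ot L_{j_k}\to\om^{\log}$. The
residue of its value at $p_i$ is the product of the values of $\ev_i$ on the arguments. Let $\Si$ be
the sum of those $p_i$ for which $\A^{\ga_i}\neq 0$. We obtain a polynomial map
\begin{equation}\label{w-eq}
\w:V\to\om(\Si),\qquad \Res_{p_i}\w(v)=\w_{\ga_i}(\ev_iv).
\end{equation}

\section{Matrix factorizations from residues}\label{res-sec}

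We keep the notation of Section \ref{sheaf-sec}, allowing also disjoint unions of $\ell$-curves.

\subsection{Fundamental matrix factorizations}\label{constr-sec}

\begin{defi}\label{adm-def}
A pair $(D,F)$ of effective Cartier divisors on $C$ is {\it admissible} if $F\ge(m-1)D+\Si$ and for
every point $y\in S$ we have
$$H^1(V_y(D))=0,\qquad H^0(V_y(-F))=0,\qquad H^1(V_y(-F))\to H^1(V_y)\ \text{ is onto.}$$
It is {\it flat} if in addition $D$ and $F$ contain no component of a fiber of $\pi$.
\end{defi}

The surjectivity condition is automatic when $F$ is finite over $S$. Pairs that are not flat will
appear only in Section \ref{tails-sec}.

\begin{lem}\label{divisor-lem}
Let $Y\subset C$ be a closed subscheme, finite over $S$ and containing $\Si$. There is an ample
divisor $H\supset Y$ such that $(kH,mkH)$ is a flat admissible pair for all $k\gg 0$.
\end{lem}

\Pf . Choose a very ample $\OO_C(1)$ and an integer $a$ such that the twisted ideal $I_Y(a)$ is
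globally generated. Vanishing on a given component of a fiber imposes at least $b+1$ conditions on
$H^0(I_Y(a+b))$. So for $b\ge\dim S$ the divisor $H$ of a general section contains no such component.
The two vanishing conditions hold for $k\gg 0$ by Serre vanishing and duality.
\ed

For an admissible pair consider the resolution of $V$
\begin{equation}\label{resolution-eq}
\RR=\bigl[V(D)\oplus V/V(-F)\longrightarrow V(D)/V(-F)\bigr],\qquad (s,t)\mapsto t-s,
\end{equation}
and set
$$A=\pi_*V(D),\qquad A'=\pi_*(V/V(-F)),\qquad B=\pi_*(V(D)/V(-F)).$$
The derived direct images of $V(-F)$, $V$ and $V(D)$ are perfect and commute with base change.
Definition \ref{adm-def} implies that $R\pi_*V(D)$ and the cones of the maps from $R\pi_*V(-F)$ to
$R\pi_*V$ and to $R\pi_*V(D)$ have fibers concentrated in degree $0$. Hence, the terms of $\RR$ are
$\pi$-acyclic, and $\pi_*\RR=[A\oplus A'\to B]$ is a complex of vector bundles representing $R\pi_*V$.

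Each monomial of $\w$ gives a multilinear map from copies of $V(D)$ to $\om(\Si+mD)$. If one of the
arguments lies in $V(-F)$, then the value lies in $\om(\Si+(m-1)D-F)\subset\om$. So $\w$ induces a
polynomial map from $V(D)/V(-F)$ to $\om(\Si+mD)/\om$. Let
$$\Res:\pi_*\bigl(\om(\Si+mD)/\om\bigr)\to R^1\pi_*\om\to\OO_S$$
be the boundary map followed by the trace. On a fiber on which $D$ is finite, $\Res$ is the sum of
the residues of a principal part over all points of the normalization (see \cite[Ch.\ IV]{Serre}).
Define a polynomial function on $B$ by
$$f(u)=\Res\w(u).$$
For $s\in A$ the principal part $\w(s)$ comes from a global section of $\om(\Si+mD)$. For $t\in A'$
it lies in $\om(\Si)/\om$. So, by \eqref{w-eq},
\begin{equation}\label{f-eq}
f(s)=0,\qquad f(t)=\sum_i\w_{\ga_i}(\ev_it).
\end{equation}

\begin{defi}\label{residue-def}
The {\it residue datum} $K(D,F)$ is given by $K^0=A\oplus A'$, $K^1=B$ and
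$$\b(s,t)=t-s,\qquad \a(s,t)=\nabla f(s,t),\qquad Z(s,t)=(\ev_1t,\ldots,\ev_rt).$$
\end{defi}

By \eqref{nabla-eq} and \eqref{f-eq}, this is a Koszul datum for $(\A^{\ov{\ga}},\w_{\ov{\ga}})$. The
direct image of $\{-\a,\b\}$ on $S\times\A^{\ov{\ga}}$ is the fundamental matrix factorization. We will
only need the corresponding functor \eqref{Phi-eq}.

\begin{lem}\label{support-lem}
For a flat admissible pair, $\a$ and $\b$ have no common zeros outside the zero section.
\end{lem}

\Pf . The construction commutes with base change, so we can assume that $S$ is a point. A zero of
$\b$ is a section $v\in H^0(C,V)$. At this point $\a$ is the functional $u\mapsto\Res(d\w(v)\cdot u)$.
By naturality of the boundary map, this is the composition
$$B\to H^1(V(-F))\xrightarrow{\ d\w(v)\ }H^1(\om)\to\C .$$
The first arrow is onto, since $H^1(V(D))=0$. So if $\a=0$, then by Serre duality the map
$d\w(v):V(-F)\to\om$ is zero. The only critical point of $\w$ is the origin, so $v$ vanishes at the
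general point of each component of $C$. As $V$ is torsion-free, $v=0$.
\ed

\subsection{Independence of choices}\label{indep-sec}

\begin{prop}\label{indep-prop}
The residue data of any two admissible pairs are connected by a chain of equivalences.
\end{prop}

\Pf . Increasing $D$ or decreasing $F$ within the class of admissible pairs gives a map of the
resolutions \eqref{resolution-eq}. It is compatible with $\ev_i$ and $f$, hence with $\nabla f$, so it
induces an equivalence. It is enough to compare an arbitrary pair $(D,F)$ with a flat pair
$(D_1,F_1)$. We use the chain
$$(D,F)\leftarrow(D,F+F_1)\to(D+D_1,F+F_1)\leftarrow(D_1,F+F_1)\to(D_1,F_1).$$
All these pairs are admissible, because adding a divisor that is finite over $S$ preserves each of
the three cohomological conditions.
\ed

By Lemmas \ref{finite-lem} and \ref{support-lem} and Propositions \ref{inv-prop} and \ref{indep-prop},
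we get a functor
$$\Phi_\xi=\Phi_{K(D,F)}:\MF(\A^{\ov{\ga}},\w_{\ov{\ga}})\to\DD(S),$$
which up to quasi-isomorphism depends only on $\xi$. The functor
$(E_1,\ldots,E_r)\mapsto\Phi_\xi(E_1\boxtimes\ldots\boxtimes E_r)$ commutes with twists in each
argument. By \eqref{HKR-eq}, it induces an even $R$-linear map
\begin{equation}\label{phi-xi-eq}
\phi_\xi:\HH_{\ga_1}\ot_R\ldots\ot_R\HH_{\ga_r}\to H^*(S)\ot R .
\end{equation}
Using flat pairs we see that $\phi_\xi$ commutes with base change. The residue datum of a disjoint
union is a direct sum, so the functor is a tensor product, and (H3) gives
\begin{equation}\label{product-eq}
\phi_{\xi_1\sqcup\xi_2}(h_1\ot h_2)=\phi_{\xi_1}(h_1)\cdot\phi_{\xi_2}(h_2).
\end{equation}

\section{The cohomological field theory of $(\w,G)$}\label{cft-sec}

\subsection{Construction of the \CFT}\label{statement-sec}

Let $\HH$ be a finitely generated $\Z/2$-graded projective $R$-module with a perfect even graded
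symmetric pairing, Casimir element $T$ and an even element $\unit$. A {\it \CFT\ with coefficients in
$R$} and flat unit $\unit$ is a system of even $R$-linear $S_r$-equivariant maps
$$\La_{g,r}:\HH^{\ot_Rr}\to H^*(\ov{\MM}_{g,r})\ot R,\qquad 2g-2+r>0,$$
satisfying the following axioms:
\begin{align}
\rho_{\rm loop}^*\La_{g,r}(h)&=\La_{g-1,r+2}(h\ot T),\label{loop-ax}\\
\rho_{\rm tree}^*\La_{g,r}(h_1\ot h_2)&=(\La_{g_1,r_1+1}\ot\La_{g_2,r_2+1})(h_1\ot T\ot h_2),
\label{tree-ax}\\
\La_{g,r+1}(h\ot\unit)&=\vartheta^*\La_{g,r}(h),\label{tail-ax}\\
\La_{0,3}(h\ot h'\ot\unit)&=(h,h').\label{metric-ax}
\end{align}
Here $\rho_{\rm loop}$ and $\rho_{\rm tree}$ are the gluing maps, with $g=g_1+g_2$ and $r=r_1+r_2$, and
$\vartheta$ forgets the last marked point.

We take the state space $\HH=\bigoplus_{\ga\in G}\HH_\ga$, the sum of the pairings \eqref{pairing-eq},
and $\unit=1\in R=\HH_J$. By Proposition \ref{Casimir-prop}, this pairing is perfect and
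$T=\sum T_\ga$. By Lemma \ref{descent-lem}, the maps \eqref{phi-xi-eq} come from a single map
$\phi_g(\ov{\ga})$ with values in $H^*(\cS_g(\ov{\ga}))\ot R$. We define the components of
$\La_{g,r}$ by
\begin{equation}\label{Lambda-eq}
\La_g(\ov{\ga})=|G|^{1-g-r}\,\st_*\phi_g(\ov{\ga}).
\end{equation}
When the moduli stack is nonempty, the constant here is $|G|^g/\deg(\st)$.

\begin{thm}\label{main-thm}
For every quasihomogeneous isolated singularity $\w$ and every finite group $G$ of diagonal symmetries
of $\w$ containing $J$, the maps \eqref{Lambda-eq} form a \CFT\ with coefficients in $R$ on the state
space $\HH$, with the metric \eqref{pairing-eq} and the flat unit $\unit$.
\end{thm}

For the reduced version we specialize along the augmentation $R\to\C$ and use the even class
$$\kappa=\exp\Bigl(\pi i\bigl(\tfrac12\dim\A^{\ov{\ga}}-\rk R\pi_*V\bigr)\Bigr)\cdot
\Td(R\pi_*V)^{-1}\in H^*(\cS_g(\ov{\ga})).$$

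\begin{thm}\label{reduced-thm}
The maps $|G|^{1-g-r}\st_*(\kappa\cdot\phi_g(\ov{\ga}))$ induce a \CFT\ with coefficients in $\C$ on
$\HH\ot_R\C$, with the induced metric and flat unit.
\end{thm}

The residue datum does not depend on the order of the markings, and the external product is
symmetric. So $S_r$-equivariance follows from (H2). The symmetry of the metric will follow from this
and \eqref{metric-ax}. It remains to check \eqref{loop-ax}--\eqref{metric-ax}, which is done in
Sections \ref{factor-sec}--\ref{metric-sec}. Each identity can be checked on a test scheme that maps
onto the moduli space in question, since the pull-back to it is injective.

\begin{rem}\label{norm-rem}
The constant used in \cite[Sec.\ 5.1]{PV} is $1/\deg(\st)$. Dropping the factor $|G|^g$ affects only
the axiom \eqref{loop-ax}. To see that the factor is needed, take $\w=x^2$ and $G=\{\pm1\}$, and
specialize along the augmentation. On a smooth curve of genus $1$ with one marking of type $J$, the
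sheaf $V$ is one of the four square roots of $\om$. Three of them have no cohomology, and for them
$\phi_\xi(\unit)=1$. For $V=\OO$, Proposition \ref{inv-prop} and Lemma \ref{support-lem} identify
$\Phi_\xi(\C)$ with the complex $x:\C[x]\to\C[x]$ with odd target, so $\phi_\xi(\unit)=-1$. With the
constant $1/\deg(\st)$, the degree zero part of $\La_{1,1}(\unit)$ would be $(3-1)/4=1/2$. But
\eqref{loop-ax} and \eqref{metric-ax} force it to be the superdimension of the state space, which is an
integer.
\end{rem}

\subsection{Verification of the factorization axioms}\label{factor-sec}

We treat \eqref{loop-ax} and \eqref{tree-ax} together. Choose a test scheme $S$ mapping onto the
source of the gluing map, over which the glued curve lifts to an $\ell$-curve $\CC$ and the gerbe of
the distinguished node $\si$ has a section. Normalizing this node gives an $\ell$-curve $\wt{\CC}$,
disconnected in the tree case, with two new markings $p$ and $q$. Set
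$$\wt{S}=\bigsqcup_{\ga\in G}\Spin\bigl(\wt{\CC},(\ov{\ga},\ga,\ga^{-1})\bigr).$$
This is a finite \'etale cover of $S$, because every connected component of a fiber of $\wt{\CC}$ has a
marking.

The curve $\CC$ is obtained from $\wt{\CC}$ by gluing two gerbes (see \cite[App.\ A]{AGV}). The node is
balanced, and the residues of a section of $\om$ on its two branches are opposite. So a spin
structure on $\CC$ is a spin structure on $\wt{\CC}$ with inverse types at $p$ and $q$, together with
an isomorphism $P|_p\simeq P|_q$ that induces $-1$ on residues. Since $\chi(\zeta)=-1$, a pair of
rigidifications $(e_p,e_q)$ determines such an isomorphism by $e_p\zeta\mapsto e_q$. Two pairs give
the same isomorphism exactly when they differ by the diagonal action of $G$. We obtain a $G$-torsor
\begin{equation}\label{torsor-eq}
\wt{S}\to\Spin(\CC,\ov{\ga}).
\end{equation}

\begin{prop}\label{gluing-prop}
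Let $\wt{\xi}$ be a rigidified spin structure of type $(\ov{\ga},\ga,\ga^{-1})$ on $\wt{\CC}$, after a
base change to a test scheme, and let $\xi$ be the glued structure on $\CC$. Then the functors
$\Phi_\xi$ and $\Phi_{\wt{\xi}}(?\boxtimes\De)$ are quasi-isomorphic.
\end{prop}

\Pf . Let $\nu:\wt{C}\to C$ be the map of coarse curves. The gluing rule gives an exact sequence
\begin{equation}\label{normalization-eq}
0\to V\to\nu_*\wt{V}\xrightarrow{\ \ev_p-\zeta\ev_q\ }\A^\ga\ot\OO_\si\to 0.
\end{equation}
Apply Lemma \ref{divisor-lem} to $Y=\Si\cup\si$. For $k\gg0$ both $(D,F)=(kH,mkH)$ and
$(\nu^*D,\nu^*F)$ are flat admissible pairs. Let $K$ and $\wt{K}$ be their residue data. By
\eqref{Phi-eq} and \eqref{Delta-eq}, we have $\Phi_{\wt{K}}(E\boxtimes\De)=\Phi_{K'}(E)$, where
$K'=[\wt{K}^0\to\wt{K}^1\oplus\A^\ga]$ is the Koszul datum with $Z'=(\ev_1,\ldots,\ev_r)$ and
$$\b'=(\wt{\b},\ \ev_p-\zeta\ev_q),\qquad \a'=\bigl(\wt{\a},\ -\nabla\w_\ga(\zeta\ev_q,\ev_p)\bigr).$$
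Pulling back sections by $\nu$ defines a chain map $K\to K'$ whose component $K^1\to\A^\ga$ is zero.
By \eqref{normalization-eq}, it is the direct image of a map between two $\pi$-acyclic resolutions of
$V$, so it is a quasi-isomorphism. It is clearly compatible with $Z$. Residues are computed on the
normalization of a fiber, so $\wt{f}$ pulls back to $f$. Hence, $\a'$ pulls back to $\a$, and
Proposition \ref{inv-prop} applies.
\ed

Let now $\wt{\xi}$ be the universal structure over $\wt{S}$, and let $a:\wt{S}\to S$ be the projection.
Replacing $\De$ by $(1\times g)^*\De$ in $\Phi_{\wt{\xi}}(?\boxtimes\De)$ amounts to changing the
rigidification at $q$. This is a deck transformation of $a$, so it has no effect after applying
$a_*$. Thus, the definition of $T_\ga$, Proposition \ref{gluing-prop} and \eqref{torsor-eq} give
$$a_*\phi_{\wt{\xi}}(h\ot T)=a_*\phi_\xi(h)=|G|\cdot\bigl(\st_*\phi_g(\ov{\ga})(h)\bigr)|_S,$$
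where on each part of $\wt{S}$ we use the corresponding summand $T_\ga$ of $T$. Multiply this by
$|G|^{-g-r}$. The right-hand side becomes $\La_{g,r}(h)|_S$. Since
$$1-(g-1)-(r+2)=-g-r=\bigl(1-g_1-(r_1+1)\bigr)+\bigl(1-g_2-(r_2+1)\bigr),$$
the left-hand side becomes the right-hand side of \eqref{loop-ax} or, by \eqref{product-eq}, of
\eqref{tree-ax}. This proves both axioms.

\subsection{Forgetting tails}\label{tails-sec}

Let $\CC$ be an $\ell$-curve with $r+1$ markings. Suppose first that its fibers are smooth, and let
$\CC'$ be obtained by forgetting the last marking $\fp$ and its stabilizer. Twisting by the
$\Ga$-bundle induced from $\OO(\frac{\ell}{d}\fp)$ via $\G_m\subset\Ga$ identifies spin structures of
type $\ov{\ga}$ on $\CC'$ with those of type $(\ov{\ga},J)$ on $\CC$. It twists $\LL_j$ by
$\OO(\ell q_j\fp)$, so it does not change $V$, because $0<q_j<1$. Forgetting the last rigidification,
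we get a $G$-torsor
\begin{equation}\label{forget-eq}
\Spin(\CC,(\ov{\ga},J))\to\Spin(\CC',\ov{\ga}).
\end{equation}

All our moduli stacks are proper. So there is a connected test scheme $S$, generically finite and
surjective over $\MM^\ell_{g,r+1}$, with two properties: $\Spin(\CC,(\ov{\ga},J))$ is a disjoint union of
copies of $S$, and both $\CC'$ and the map \eqref{forget-eq} extend to $S$ from the open set $S^\circ$
of smooth curves. The extended map is proper and \'etale of degree $|G|$, which accounts for the change of
the constant in \eqref{Lambda-eq}. Therefore, \eqref{tail-ax} follows from the next statement.

\begin{prop}\label{tails-prop}
If $\xi$ is a section of $\Spin(\CC,(\ov{\ga},J))$ and $\xi'$ is its image under \eqref{forget-eq}, then
$\Phi_\xi$ and $\Phi_{\xi'}$ are quasi-isomorphic.
\end{prop}

\Pf . Since $\ov{\MM}_{g,r}$ is separated, the coarse curve of $\CC'$ is the stabilization
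$c:C\to C'$. The map $c$ is an isomorphism over $S^\circ$, where $V=V'$. We claim that
\begin{equation}\label{contraction-eq}
Rc_*V=V'.
\end{equation}

The total spaces of $\CC$ and $\CC'$ are normal, being generically smooth nodal curves over a smooth
base. So a rational section $v$ of $L_j$ (resp., $L'_j$) is regular on an open set if and only if
$v^\ell$ is regular there as a section of $(\om^{\log}_{C})^{\ell q_j}$ (resp.,
$(\om^{\log}_{C'})^{\ell q_j}$), see \eqref{power-eq}. Since $L_j=L'_j$ at the generic point of
$p_{r+1}$, in the first condition we can replace $\om_C^{\log}$ by
$\om^{\log}_C(-p_{r+1})=c^*\om^{\log}_{C'}$. As $c_*\OO_C=\OO_{C'}$, this gives $c_*L_j=L'_j$.

A fiber of $c$ that is not a point is a line $\P^1$ containing $p_{r+1}$ and two other special
points. By \eqref{deg-eq}, the restriction of $L_j$ to this line has, modulo torsion, degree
$q_j-q_j-\theta-\theta'>-2$, where $0\le\theta,\theta'<1$. So its $H^1$ vanishes. Since the fibers of
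$c$ have dimension at most $1$, this implies $R^1c_*L_j=0$ and proves \eqref{contraction-eq}.

Let $(D,F)$ be a flat admissible pair on $C'$. By \eqref{contraction-eq} and the projection formula,
the sheaves $V(-c^*F)\subset V\subset V(c^*D)$ have the same derived direct images on $S$ as
$V'(-F)\subset V'\subset V'(D)$. Also, $c^*\Si'\ge\Si$, since $p_{r+1}$ does not occur in $\Si$. Hence,
$(c^*D,c^*F)$ is an admissible pair on $C$ with the same complex $[A\oplus A'\to B]$. The two versions
of $f$ and of $Z$ agree over $S^\circ$, and therefore everywhere. So the two residue data coincide.
\ed

\subsection{Metric axiom}\label{metric-sec}

Let $C=\P^1$ with coordinate $z$, and let $p_1=0$, $p_2=\infty$, $p_3=1$. By Proposition
\ref{moduli-prop}, rigidified spin structures of type $(\ga,\ga',J)$ exist only for $\ga'=\ga^{-1}$, and
then there are $|G|^2$ of them. The constant in \eqref{Lambda-eq} is $|G|^{-2}$. So \eqref{metric-ax} is
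a consequence of the following result.

\begin{prop}\label{metric-prop}
For each such structure $\xi$ one has $\phi_\xi(h\ot h'\ot\unit)=(h,h')$.
\end{prop}

\Pf . Let $I$ be the set of indices of the coordinates on $\A^\ga$. By \eqref{deg-eq}, we have
$L_j\simeq\OO$ for $j\in I$ and $L_j\simeq\OO(-1)$ otherwise. So $H^1(V)=0$, and both $\ev_1$ and
$\ev_2$ identify $H^0(V)$ with $\A^\ga$. Write $\ev_1=\la\ev_2$ with $\la\in\G_m^I$.

Let $v_j$ be a generator of $H^0(L_j)$ for $j\in I$. Suppose that a Laurent monomial $M$ in the
variables $(x_j)_{j\in I}$ restricts to $\chi^k$ on $\Ga$. Then $M(v)$ trivializes $(\om^{\log})^k$ over
$\P^1\setminus\{p_3\}$, so it is a constant multiple of $(dz/z)^k$. Comparing the residues at $0$ and
$\infty$, we get $M(\la)=(-1)^k$. In other words, every character of $\G_m^I\times\G_m$ that is trivial
on the image of $\Ga$ under $((x_j)_{j\in I},\chi)$ is trivial on $(\la,-1)$. Hence, $(\la,-1)$ lies in
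this image, that is, $\la$ acts on $\A^\ga$ as $g\zeta$ for some $g\in G$.

The inclusion of $[H^0(V)\to0]$, with $\a=0$, into the residue datum is an equivalence. By Proposition
\ref{inv-prop}, $\Phi_\xi(E\boxtimes E')$ is naturally quasi-isomorphic to
$(g\zeta)^*E\ot E'\simeq\zeta^*E\ot E'$. This is the functor that defines \eqref{pairing-eq}.
\ed

This completes the proof of Theorem \ref{main-thm}.

\medskip

\noindent
{\it Proof of Theorem \ref{reduced-thm}}.
The class $\kappa$ is multiplicative for disjoint unions. It is the same for $\xi$ and $\wt{\xi}$ by
\eqref{normalization-eq}, and the same for $\xi$ and $\xi'$ by \eqref{contraction-eq}. In the situation
of Proposition \ref{metric-prop} it equals $1$. So the above arguments remain valid with $\kappa\cdot\phi$
in place of $\phi$.
\ed

\section{APPENDIX. Comparison with the construction of Polishchuk and Vaintrob}\label{app-sec}

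Our state space, metric and unit are by definition those of \cite[Sec.\ 5.1]{PV}. Here we check that
the same is true of the maps, apart from the factor discussed in Remark \ref{norm-rem}.

\subsection{The two definitions}

The functor of \cite{PV}, pulled back to a test scheme $S$, is $\Phi_K$ for a Koszul datum $K$ that is
chosen as follows (see \cite[Sec.\ 4.2]{PV}; stabilizers at the nodes are kept there, which does not
affect the direct images).

Let $V_0\subset V$ be the common kernel of the maps $\ev_i$. Take an equivariant embedding $V\to Q$ with
$S$-flat cokernel, such that $R^1\pi_*Q=0$. It gives a complex of bundles
$$K_Q=\pi_*[Q\oplus V/V_0\to Q/V_0]$$
representing $R\pi_*V$, with $Z$ the projection to $\pi_*(V/V_0)$. By a {\it refinement} of a two-term
complex of bundles we mean a surjective equivariant quasi-isomorphism onto it from another such
complex. The complex $K=\bigoplus K_j$ is a refinement of $K_Q$.

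Let $M=x_{j_1}\cdots x_{j_k}$ be a monomial of $\w$. Let $\Si_M$ consist of the points $p_i$ such that
$\ga_i$ fixes all the variables of $M$, and let $e:C\to C^k$ be the diagonal of the fibered power over
$S$. Multiplication gives a map
\begin{equation}\label{mult-eq}
\ker\bigl(L_{j_1}\boxtimes\ldots\boxtimes L_{j_k}\to e_*\OO_{\Si_M}\bigr)\to e_*\om .
\end{equation}
Push it forward to $S$, restrict to the invariants under permutations of equal factors, and apply the
trace. The result is a morphism in the derived category
$$\tau_M:N_M=\Cone\bigl(M(K)\to\OO_S^{\Si_M}\bigr)[-1]\to\OO_S[-1],$$
where $M(K)$ is the corresponding product of symmetric powers of the complexes $K_j$. One chooses chain
maps representing all the $\tau_M$. Such a chain map is the summation on $\OO_S^{\Si_M}$, and its other
component is a functional on the degree $1$ term of $M(K)$. The sum of these functionals, taken with the
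coefficients of $\w$, is the section $\a$. We call any $\a$ obtained in this way {\it standard}.

\begin{lem}\label{standard-lem}
For a flat admissible pair, the complex $K(D,F)$ is a refinement of $K_{V(D)}$, and $\a=\nabla f$ is
standard.
\end{lem}

\Pf . The first assertion holds because $V(-F)\subset V_0$. Write $\RR=\bigoplus\RR_j$ for the
resolution \eqref{resolution-eq}. Identifying $\OO_{\Si_M}$ with $\om(\Si_M)/\om$, consider the similar
resolution of $\om(\Si_M)$,
$$\RR_\om=\bigl[\om(\Si+mD)\oplus\OO_{\Si_M}\to\om(\Si+mD)/\om\bigr].$$
Define $\mu:\RR_{j_1}\boxtimes\ldots\boxtimes\RR_{j_k}\to e_*\RR_\om$ as follows. In degree $0$ it sends
$\bigotimes(s_a,t_a)$ to $(\prod s_a,\prod t_a)$. If the $b$th factor is replaced by an element $u$ of
degree $1$, then the image is
$$u\cdot\int_0^1\prod_{a\neq b}\bigl(s_a+\tau(t_a-s_a)\bigr)\,d\tau .$$
In higher degrees $\mu$ is zero. By \eqref{nabla-eq}, $\mu$ is a chain map. It is symmetric in equal
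factors, extends the multiplication map to $e_*\om(\Si_M)$, and commutes with the maps to
$e_*\OO_{\Si_M}$. So the induced map of the shifted cones over $e_*\OO_{\Si_M}$ is a resolution of
\eqref{mult-eq}, and its source consists of sheaves that are acyclic over $S$. On the direct image of the
target, the trace is the summation on $\OO_S^{\Si_M}$ combined with $\Res$. Hence, $\tau_M$ is
represented by a chain map whose functional is $\Res\circ\mu$ in degree $1$. This functional is the
contribution of $M$ to $\nabla f$.
\ed

\subsection{Equality of the maps}

\begin{thm}\label{comparison-thm}
The maps of Theorems \ref{main-thm} and \ref{reduced-thm} are equal to $|G|^g\La^R_g(\ov{\ga})$ and
$|G|^g\la_g(\ov{\ga})$, where $\La^R_g(\ov{\ga})$ and $\la_g(\ov{\ga})$ are defined in
\cite[Sec.\ 5.1]{PV}.
\end{thm}

\Pf . First we show that all standard data give quasi-isomorphic functors. We follow the idea of
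\cite[Sec.\ 4.2, 4.3]{PV}, shortened by Proposition \ref{inv-prop}. The complex $K_{Q\oplus Q'}$ refines
both $K_Q$ and $K_{Q'}$, through maps of resolutions of $V$. Taking fiber products, we find a common
refinement of any two of our complexes. A standard section pulls back to a standard one, and by
Proposition \ref{inv-prop} this does not change the functor. So it is enough to compare two standard
sections $\a_1$, $\a_2$ on the same complex $K$.

Refine once more, taking a surjection $\ov{K}{}^1=\OO_S(-a)^{\oplus N}\to K^1$ with $\OO_S(1)$ ample, and
$\ov{K}{}^0=K^0\times_{K^1}\ov{K}{}^1$. We have an exact sequence
$$0\to(K^1)^\vee\to(K^0)^\vee\oplus(\ov{K}{}^1)^\vee\to(\ov{K}{}^0)^\vee\to0.$$
It shows that for the refined complex and $i\ge2$, the bundle $(N_M^i)^\vee$ is a direct summand of a bundle
with a finite left resolution by sums of bundles ${\mathcal F}(ba)$, where $b\ge1$ and ${\mathcal F}$ runs
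through a finite list independent of $a$. For $a\gg0$ these bundles have no higher cohomology. Then morphisms
$N_M\to\OO_S[-1]$ in the derived category are homotopy classes of chain maps. Hence, on $\ov{K}$ we have
$\a_1-\a_2=\iota(\b)\eta$, where $\eta$ is a section of
$\Sym(\ov{K}{}^0)^\vee\ot\bigwedge^2(\ov{K}{}^1)^\vee$ of degree $0$. Multiplication by $\exp(\eta)$ is an
isomorphism between the two functors. By Lemma \ref{standard-lem}, the functor of \cite{PV} over any
test scheme is therefore quasi-isomorphic to $\Phi_\xi$.

It remains to compare the moduli stacks. In the stack $\cS_g^{\rig}(\ov{\ga})$ of \cite{PV} the
stabilizers of the curve act faithfully on $P$. Dividing them by the kernels of their action (see
\cite[Sec.\ 9]{AV}) defines a proper map $\cS_g(\ov{\ga})\to\cS_g^{\rig}(\ov{\ga})$ that changes none of
$V$, $\w$ and $\ev_i$. Over smooth curves it only forgets the choice of lifts of the sections of the gerbes
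and of the rigidifications, so it has the same degree over all components. The cohomology classes on
$\cS_g^{\rig}(\ov{\ga})$ are defined in \cite{PV} by the formula $(\deg p)^{-1}p_*c_X$ from the proof of
Lemma \ref{descent-lem}. Hence, they pull back to our classes $\phi_g(\ov{\ga})$, and the operation
$\deg(\st)^{-1}\st_*$ gives the same result on both stacks. Finally, $\kappa$ is the factor by which these
classes are twisted in the definition of $\la_g(\ov{\ga})$.
\ed

\end{document}
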